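\documentclass[preprint,prd,nofootinbib,tightenlines,amsmath,amssymb]{revtex4}

\begin{document}

\title{Probing \boldmath$CP$ Violation in Right-Handed Charm Couplings with $B\to\chi_{c0}K$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Right-handed couplings $\kappa^{\rm R}_{cb,cs}$ of the $W$ boson to the charm quark induce scalar $b\to sc\bar c$ operators, which can create a $\chi_{c0}$ meson directly. The standard model (SM) operators cannot. We show that charge conjugation forbids all one-gluon corrections to the factorized right-handed amplitudes for $B\to\chi_{c0}K$ and $B\to\eta_cK$, and we evaluate these amplitudes at next-to-leading order in QCD. For unit coupling, the first is about twelve times the observed amplitude. The rate asymmetry and the $CP$-violating phase of this decay then determine the size of the $CP$-odd coupling, with no need to calculate the SM amplitude or its strong phase. From LHCb data we obtain $|{\rm Im}(\kappa^{\rm R}_{cb}-\kappa^{\rm R}_{cs})|<0.014$ at 95\% C.L., or $0.022$ when our estimated theoretical errors are added linearly. For ${\rm Im}\,\kappa^{\rm R}_{cb}$ alone, the best previous limit is $0.034$.
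\end{abstract}

\maketitle

\section{Introduction}

In the standard model (SM) the $W$ boson couples only to left-handed quarks, and their $CP$ violation comes from one phase in the Cabibbo-Kobayashi-Maskawa (CKM) matrix $V$. Heavy new particles can change both of these features. Their effect on the charged currents of the charm quark can be described by
\begin{equation}
{\cal L}=-\frac{g}{\sqrt2}\sum_{D=d,s,b}V_{cD}\,\bar c\gamma^\mu\bigl[(1+\kappa^{\rm L}_{cD})P_{\rm L}+\kappa^{\rm R}_{cD}P_{\rm R}\bigr]D\,W^+_\mu+{\rm H.c.},
\end{equation}
where $P_{\rm L,R}=\frac12(1\mp\gamma_5)$ and the $\kappa$'s are complex.

He, Tandean, and Valencia surveyed the constraints on these couplings~\cite{HTV}. The least restricted $CP$-violating one was ${\rm Im}\,\kappa^{\rm R}_{cb}$, which could reach $0.04$ at one sigma. That bound came from comparing $\sin(2\beta)$ in $B\to\eta_cK$ and $B\to J/\psi K$, with all amplitudes naively factorized. The right-handed couplings were later studied more broadly in Ref.~\cite{Alioli}, and $\kappa^{\rm R}_{cb}$ has been fitted to angular distributions in $B\to D^*\ell\nu$~\cite{Bordone,LHCbSL}. The most precise determination that we know of is the recent LHCb result~\cite{LHCbSL}
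\begin{equation}\label{sl}
{\rm Im}\,\kappa^{\rm R}_{cb}=0.005\pm0.013\pm0.012,
\end{equation}
where the coupling is called $V_{RL}$.

In this paper we obtain a stronger limit from $B^\pm\to\chi_{c0}K^\pm$. The SM amplitude for this decay has no factorizable part, and its order-$\alpha_{\rm s}$ terms are infrared sensitive~\cite{Song,BV}. We find that the right-handed amplitude behaves in the opposite way: it has a large factorizable part and receives no correction from one-gluon exchange. It is also the only $B\to\chi_{c0}K$ amplitude that we need to calculate, because LHCb has now measured the two $CP$-violating observables required to eliminate the SM one~\cite{LHCbCP,LHCbAA}.

Several earlier ideas enter our analysis. The scalar-density contribution to $B\to\eta_cK$ was identified in Ref.~\cite{HTV}. Decays that are forbidden in factorization were proposed as sensitive probes in Ref.~\cite{DH}, and the comparison of charmonia with different quantum numbers as a test of new physics in Ref.~\cite{AH}. General new amplitudes in $B\to J/\psi K$ were treated in Refs.~\cite{FM,Jager}. For light pseudoscalar mesons, the order-$\alpha_{\rm s}$ vertex correction to the scalar penguin amplitude is known to reduce to a constant~\cite{BBNS}. Our selection rule is an application of Furry's theorem that gives the corresponding statement for charmonium, without a light-cone or nonrelativistic expansion.

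We set $\kappa^{\rm L}=0$ throughout. The QCD calculation is detailed in Appendix~\ref{nlo}, and the hadronic inputs are collected in Appendix~\ref{me}.

\section{Decay amplitudes}

\subsection{Effective Hamiltonian}

To first order in $\kappa^{\rm R}$, $W$ exchange adds to the SM Hamiltonian for $b\to sc\bar c$ the term
\begin{equation}
{\cal H}^{\rm R}=\frac{4G_{\rm F}}{\sqrt2}\,\lambda_c\bigl(\kappa^{\rm R}_{cb}\,{\cal O}+\kappa^{\rm R*}_{cs}\,{\cal O}'\bigr),\qquad
{\cal O}=C_1Q_1+C_2Q_2,
\end{equation}
where $\lambda_q=V_{qs}^*V_{qb}$, the operator ${\cal O}'$ follows from ${\cal O}$ by $P_{\rm L}\leftrightarrow P_{\rm R}$, and
\begin{equation}
Q_1=\bar s_m\gamma^\mu P_{\rm L}c_n\;\bar c_n\gamma_\mu P_{\rm R}b_m,\qquad
Q_2=\bar s\gamma^\mu P_{\rm L}c\;\bar c\gamma_\mu P_{\rm R}b.
\end{equation}
At tree level $C_1=0$ and $C_2=1$. A Fierz transformation gives
\begin{equation}\label{fierz}
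{\cal O}=-2\bigl(c_0\,O_0+2c_8\,O_8\bigr),\qquad
O_0=\bar sP_{\rm R}b\;\bar cP_{\rm L}c,\qquad
O_8=\bar s\,t^aP_{\rm R}b\;\bar c\,t^aP_{\rm L}c,
\end{equation}
with $c_0=C_1+C_2/N$ and $c_8=C_2$ at leading order, for $N$ colors. The charm fields now appear only in scalar and pseudoscalar densities.

The operators ${\cal O}$ and ${\cal O}'$ are parity images of each other. The decay $B\to\chi_{c0}K$ conserves parity, whereas $B\to\eta_cK$ violates it. For $M=\chi_{c0}$ or $\eta_c$ we therefore have
\begin{equation}\label{amps}
\begin{split}
{\cal M}(B^-\to MK^-)&=\lambda_c\,(A_M+\kappa_MR_M),\\
{\cal M}(B^+\to MK^+)&=\lambda_c^*\,(A_M+\kappa_M^*R_M),
\end{split}
\end{equation}
up to a conventional relative sign, where
\begin{equation}
\kappa_\chi=\kappa^{\rm R}_{cb}+\kappa^{\rm R*}_{cs},\qquad
\kappa_\eta=\kappa^{\rm R}_{cb}-\kappa^{\rm R*}_{cs}.
\end{equation}
The SM amplitude $A_M$ and the right-handed amplitude $R_M$ contain only strong phases. We have dropped the SM term proportional to $\lambda_u$, which is suppressed by $|\lambda_u/\lambda_c|\simeq0.02$ and by a further penguin-to-tree ratio.

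\subsection{Absence of one-gluon exchange\label{rule}}

Consider any QCD diagram for $B\to MK$ with one insertion of $O_0$ or $O_8$, and regard the two bilinears of the operator as separate vertices. The charm bilinear and $M$ form one side of the diagram. The $\bar sb$ bilinear, the $B$, and the $K$ form the other. We classify the diagrams by the smallest number $n$ of gluon lines that must be cut to separate the two sides. Interactions within each side are unrestricted.

For $n=0$, color conservation removes $O_8$. The diagrams with $O_0$ sum to the product of the full QCD matrix elements $\langle M|\bar cP_{\rm L}c|0\rangle$ and $\langle K|\bar sP_{\rm R}b|B\rangle$.

For $n=1$, color conservation removes $O_0$. With $O_8$, the charm side is the amputated form of
\begin{equation}
G^{ab}_\mu(k)=\int d^4x\,e^{ikx}\,\langle M|T\,[\bar c\,t^a\Gamma c](0)\,A^b_\mu(x)|0\rangle=\delta^{ab}G_\mu(k),\qquad\Gamma=1,\gamma_5.
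\end{equation}
Choose the generators so that $(t^a)^T=\epsilon_at^a$ with $\epsilon_a=\pm1$. Charge conjugation is a symmetry of QCD in a covariant gauge, and it acts as
\begin{equation}
\bar c\,t^a\Gamma c\to\epsilon_a\,\bar c\,t^a\Gamma c,\qquad
A^b_\mu\to-\epsilon_bA^b_\mu,\qquad |M\rangle\to|M\rangle,
\end{equation}
since both $\chi_{c0}$ and $\eta_c$ are $C$ even. Hence $G^{ab}_\mu=-\epsilon_a\epsilon_bG^{ab}_\mu$, and setting $a=b$ gives
\begin{equation}\label{furry}
G_\mu(k)=0.
\end{equation}
This holds for every gluon momentum and to all orders in the interactions that bind $M$.

For $n=2$ the same argument supplies the factor $\epsilon_a\epsilon_b\epsilon_c$, which is $+1$ for the nonzero components of $d^{abc}$ and $-1$ for those of $f^{abc}$. The first nonfactorizable terms thus involve two gluons in a symmetric color state: $\delta^{bc}$ for $O_0$ and $d^{abc}$ for $O_8$.

Equation~(\ref{furry}) eliminates the order-$\alpha_{\rm s}$ nonfactorizable vertex and spectator corrections, together with their infrared and endpoint singularities. It also eliminates the exchange of one soft gluon. The SM amplitude is not protected in this way, because it contains the vector current $\bar c\,t^a\gamma^\mu c$, which has the opposite behavior under $C$.

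\subsection{QCD corrections}

We work in a scheme that preserves Eq.~(\ref{furry}) and renormalizes the two densities in $\overline{\rm MS}$. With $a_{\rm s}=\alpha_{\rm s}/4\pi$ and $C_F=(N^2-1)/2N$, the one-loop matching in Appendix~\ref{nlo} gives
\begin{equation}\label{match}
c_0(m_W)=\frac1N\bigl[1-5C_F\,a_{\rm s}(m_W)\bigr].
\end{equation}
The two-loop anomalous dimensions of Ref.~\cite{BMU} lead to
\begin{equation}\label{rge}
\frac{d}{d\ln\mu}\,\frac{c_0}{m_bm_c}=\frac{36\,a_{\rm s}^2}{m_bm_c}\left[\frac{C_F}{2N}\,c_0+\frac{(N^2-1)(N^2-4)}{8N^3}\,c_8\right],
\end{equation}
where $m_{b,c}$ are running masses.

This equation provides an independent check of Sec.~\ref{rule}. The factorized amplitude is proportional to $c_0/(m_bm_c)$, so its scale dependence must be canceled by diagrams with $n\ge2$. It should therefore begin at order $a_{\rm s}^2$, with the two-gluon color factors
\begin{equation}
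\frac{\delta^{bc}}{2N}\,t^bt^c=\frac{C_F}{2N},\qquad
2\,\frac{d^{abc}}{4N}\,t^at^bt^c=\frac{(N^2-1)(N^2-4)}{8N^3}.
\end{equation}
These are exactly the factors in Eq.~(\ref{rge}), and they appear with a common coefficient for any number of colors and flavors.

It is convenient to define
\begin{equation}
\rho(\mu)=c_0(\mu)\,\frac{m_b(m_W)\,m_c(m_W)}{m_b(\mu)\,m_c(\mu)}.
\end{equation}
For three colors and five flavors, the solution at next-to-leading order is
\begin{equation}\label{rho}
\rho(\mu)=\frac13-\frac{20}{9}a_W-\frac4{23}\bigl[a_{\rm s}(\mu)-a_W\bigr]-\frac52a_W\bigl(1-\eta^{4/23}\bigr),
\end{equation}
with $a_W=a_{\rm s}(m_W)$ and $\eta=a_W/a_{\rm s}(\mu)$. We find $\rho(m_b)=0.308$. Varying $\mu$ from $m_b/2$ to $2m_b$ moves it only from $0.306$ to $0.309$.

\subsection{Size of the right-handed amplitudes\label{size}}

We write $R_M=R^{\rm f}_M+\Delta_M$, where $\Delta_M$ collects the terms with at least two exchanged gluons. The dipole operators induced by $\kappa^{\rm R}$ also belong to $\Delta_M$, since one gluon cannot create $M$. From Eq.~(\ref{fierz}), the factorized part is
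\begin{equation}\label{Rf}
|R^{\rm f}_M|=\sqrt2\,G_{\rm F}\,\rho\,\frac{F_M\,(m_B^2-m_K^2)\,f_0(m_M^2)}{m_b(m_W)\,m_c(m_W)\,(1-m_s/m_b)}.
\end{equation}
Here $f_0$ is the scalar $B\to K$ form factor, and
\begin{equation}
F_\chi=m_c\,|\langle\chi_{c0}|\bar cc|0\rangle|,\qquad F_\eta=m_c\,|\langle\eta_c|\bar c\gamma_5c|0\rangle|
\end{equation}
are independent of the renormalization scale.

The sensitivity of each mode is set by the ratio of $R_M$ to the observed amplitude,
\begin{equation}\label{rdef}
r_M^2=\frac{\tau_B\,p_K\,|\lambda_cR_M|^2}{8\pi m_B^2\,{\cal B}(B^\pm\to MK^\pm)},
\end{equation}
where $p_K$ is the kaon momentum and ${\cal B}$ is the measured $CP$-averaged branching ratio. The inputs in Appendix~\ref{me} give $|\lambda_cR^{\rm f}_\chi|=2.07$\,keV and $|\lambda_cR^{\rm f}_\eta|=2.45$\,keV, and so
\begin{equation}\label{rnum}
r^{\rm f}_\chi=12.2\pm1.5,\qquad r^{\rm f}_\eta=5.8\pm0.4.
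\end{equation}

We have not calculated $\Delta_\chi$, but the data indicate the size of nonfactorizable effects in this decay. The whole SM amplitude is nonfactorizable and starts with one gluon. It comes from an octet operator whose coefficient is about $2.2$, to be compared with $4c_8\simeq3.7$ in Eq.~(\ref{fierz}). We allow $|\lambda_c\Delta_\chi|$ to be as large as twice the observed amplitude, which amounts to taking no suppression for the second gluon. This can change $r_\chi$ by at most 2. The allowance is an estimate and not a derived bound.

\section{Constraints from \boldmath$CP$ violation}

\subsection{Removing the strong phase}

Let $a_\mp$ denote the two expressions in parentheses in Eq.~(\ref{amps}), for $B^\mp$ respectively. We define the angles $\theta$ and $\phi$ by
\begin{equation}
\sin\theta=A_{CP}=\frac{|a_-|^2-|a_+|^2}{|a_-|^2+|a_+|^2},\qquad
\phi=\arg\frac{a_-}{a_+},\qquad|\theta|\le\frac\pi2.
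\end{equation}
Then $2|a_-a_+|=(|a_-|^2+|a_+|^2)\cos\theta$, and so
\begin{equation}
|a_--a_+|^2=\bigl(|a_-|^2+|a_+|^2\bigr)(1-\cos\theta\cos\phi).
\end{equation}
Both $A_M$ and ${\rm Re}\,\kappa_M$ cancel in the difference $a_--a_+=2iR_M\,{\rm Im}\,\kappa_M$. With Eq.~(\ref{rdef}), it follows that
\begin{equation}\label{exact}
2r_M^2\,({\rm Im}\,\kappa_M)^2=1-\cos\theta\cos\phi.
\end{equation}
Since $(1-\cos\theta)(1-\cos\phi)\ge0$, the right-hand side is at most $(1-\cos\theta)+(1-\cos\phi)\le\frac12(\theta^2+\phi^2)$. Thus
\begin{equation}\label{ineq}
2r_M\,|{\rm Im}\,\kappa_M|\le\sqrt{\theta^2+\phi^2}
\end{equation}
for any strong phase. Neither observable would suffice by itself, because for either one there is a strong phase at which it vanishes.

\subsection{\boldmath$B\to\chi_{c0}K$}

The LHCb amplitude analysis of $B^\pm\to K^\pm\pi^+\pi^-$ determines $A_{CP}$ for the $\chi_{c0}K^\pm$ component, as well as its phase difference $\Delta\phi$ between $B^-$ and $B^+$~\cite{LHCbCP}. The results for the three S-wave models used there are listed in Table~\ref{data}.

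Phases in that analysis are measured relative to the $K^*(892)\pi$ component. Consequently $\phi=\Delta\phi+\phi_*$, where $\phi_*$ is the analog of $\phi$ for $B^\pm\to K^*\pi^\pm$. This reference mode is a penguin decay, with SM amplitude $\lambda_cP_c+\lambda_uP_u$, so that
\begin{equation}
\phi_*^{\rm SM}=2\,{\rm Im}\frac{\lambda_u}{\lambda_c}\;{\rm Re}\frac{P_u}{P_c}\simeq-0.038\;{\rm Re}\frac{P_u}{P_c}.
\end{equation}
QCD factorization gives $P_u/P_c$ of order one, with a positive real part~\cite{BN}. We allow $0\le{\rm Re}(P_u/P_c)\le1.5$, corresponding to $-0.06\le\phi_*^{\rm SM}\le0$.

The new couplings also affect the reference mode. It conserves parity, like $\chi_{c0}K$, and so depends on the same combination $\kappa_\chi$. To first order,
\begin{equation}
|\phi_*-\phi_*^{\rm SM}|\le2r_*\,|{\rm Im}\,\kappa_\chi|,
\end{equation}
where $r_*$ is the analog of $r_M$. The one-gluon charm penguin vanishes by Eq.~(\ref{furry}) with $M$ replaced by the vacuum. The leading effect is then the chromomagnetic coefficient $|\delta C_8|\simeq(m_c/m_b)|\kappa_\chi|$~\cite{HTV}. It shifts the penguin coefficient of Ref.~\cite{BN} by $6C_Fa_{\rm s}|\delta C_8|/N\simeq0.01|\kappa_\chi|$, compared with an SM value of 0.03--0.04. This suggests $r_*\simeq0.3$, and we allow $r_*\le1$.

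Applying the triangle inequality to Eq.~(\ref{ineq}), we arrive at
\begin{equation}\label{master}
\bigl|{\rm Im}\bigl(\kappa^{\rm R}_{cb}-\kappa^{\rm R}_{cs}\bigr)\bigr|\le\frac{\Theta}{2(r_\chi-r_*)},\qquad
\Theta=\sqrt{\theta^2+\varphi^2},\qquad\varphi=\Delta\phi+\phi_*^{\rm SM}.
\end{equation}

We bound $\Theta$ in a way that does not require the experimental correlation between $\theta$ and $\varphi$. Let $(n_1,n_2)$ be the unit vector along the true $(\theta,\varphi)$, and let hats denote measured values. For Gaussian errors, $n_1\hat\theta+n_2\hat\varphi$ has mean $\Theta$ and a standard deviation no larger than $|n_1|\sigma_\theta+|n_2|\sigma_\varphi$. The Cauchy-Schwarz inequality then shows that, with probability at least 95\%,
\begin{equation}\label{cl}
\Theta\le\Theta_{95}=\sqrt{\theta_{\max}^2+\varphi_{\max}^2},\qquad
\theta_{\max}=|\hat\theta|+1.645\,\sigma_\theta,\qquad
\varphi_{\max}=|\hat\varphi|+1.645\,\sigma_\varphi.
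\end{equation}
We combine the statistical and systematic errors in quadrature and choose the least favorable $\phi_*^{\rm SM}$ for each model.

\begin{table}[t]
\centering\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline\hline
S-wave model & Isobar & K-matrix & Quasi-model-independent\\
\hline
$A_{CP}$ & $0.043\pm0.028\pm0.014$ & $0.027\pm0.028\pm0.012$ & $0.012\pm0.038\pm0.022$\\
$\Delta\phi$ (degrees) & $-0.4\pm7.1\pm2.6$ & $-0.2\pm6.0\pm1.6$ & $7.3\pm7.0\pm1.3$\\
\hline
$\theta_{\max}$ & 0.095 & 0.077 & 0.084\\
$\varphi_{\max}$ & 0.284 & 0.242 & 0.332\\
$\Theta_{95}$ & 0.299 & 0.254 & 0.342\\
\hline
Limit, $r_\chi-r_*=12.2$ & 0.012 & 0.010 & 0.014\\
Limit, $r_\chi-r_*=7.7$ & 0.019 & 0.016 & 0.022\\
\hline\hline
\end{tabular}
\caption{LHCb data on $B^\pm\to\chi_{c0}K^\pm$~\cite{LHCbCP} and the resulting 95\%-C.L. limits on $|{\rm Im}(\kappa^{\rm R}_{cb}-\kappa^{\rm R}_{cs})|$. The derived angles are in radians.}
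\label{data}
\end{table}

Table~\ref{data} shows the results for two choices of theoretical input. The first uses the central value of $r^{\rm f}_\chi$ and neglects $\Delta_\chi$ and $r_*$. The second subtracts the parametric error and both allowances linearly, giving $r_\chi-r_*=12.2-1.5-2-1=7.7$. Taking the weakest of the three models, we obtain at 95\% C.L.
\begin{equation}\label{result}
\bigl|{\rm Im}\bigl(\kappa^{\rm R}_{cb}-\kappa^{\rm R}_{cs}\bigr)\bigr|<
\begin{cases}
0.014&\text{(central theoretical input)},\\
0.022&\text{(theoretical errors added linearly)}.
\end{cases}
\end{equation}

\subsection{\boldmath$B\to\eta_cK$}

This mode probes the orthogonal combination ${\rm Im}(\kappa^{\rm R}_{cb}+\kappa^{\rm R}_{cs})$. To first order, the effective $\beta$ in $B^0\to\eta_cK_S$ is shifted in magnitude by
\begin{equation}
|\delta\beta|=r_\eta\,|\cos\delta_\eta|\,\bigl|{\rm Im}\bigl(\kappa^{\rm R}_{cb}+\kappa^{\rm R}_{cs}\bigr)\bigr|,
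\end{equation}
where $\delta_\eta$ is the strong phase of $R_\eta/A_\eta$.

In Ref.~\cite{HTV} the factor $r_\eta\cos\delta_\eta$ was estimated to lie between 8 and 20, depending on the effective number of colors, and the range $-5\times10^{-4}\le{\rm Im}(\kappa^{\rm R}_{cb}+\kappa^{\rm R}_{cs})\le0.04$ was obtained. Equation~(\ref{rnum}) shows that this overestimates the sensitivity. Moreover, the small lower edge results from a one-sigma interval around a 1.5-sigma fluctuation, together with $\delta_\eta=0$. It does not survive when the strong phase is left free. The value $\sin(2\beta^{\rm eff})=0.93\pm0.17$ used there is compatible with unity and gives no useful limit at 95\% C.L., so we do not include this mode in our result.

\section{Summary and conclusions}

We have shown that the right-handed amplitudes for $B\to\chi_{c0}K$ and $B\to\eta_cK$ factorize up to two-gluon exchange, and we have obtained their coefficient at next-to-leading order. Together with Eq.~(\ref{exact}), this turns $CP$ violation in $B\to\chi_{c0}K$ into a quantitative probe of the right-handed charm couplings.

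Table~\ref{summary} compares the limits on ${\rm Im}\,\kappa^{\rm R}_{cb}$ when it is the only $CP$-violating coupling. The semileptonic entry follows from Eq.~(\ref{sl}) by the prescription of Eq.~(\ref{cl}). Our limit is stronger by a factor of 2.4 for central input, and by 1.5 with the theoretical errors added linearly. It corresponds to $|V_{cb}\,{\rm Im}\,\kappa^{\rm R}_{cb}|<6\times10^{-4}$, or $9\times10^{-4}$ in the second case.

Radiative decays are not competitive. The induced dipole coefficient is $|\delta C_7(m_W)|\simeq\frac53(m_c/m_b)|\kappa^{\rm R}_{cb}|$~\cite{HTV}, so that ${\rm Im}\,\kappa^{\rm R}_{cb}=0.014$ gives $|{\rm Im}\,\delta C_7|\simeq0.005$. This is well below the sensitivity of a few times $10^{-2}$ found in Ref.~\cite{PS}.

\begin{table}[t]
\centering\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline\hline
Process & Upper limit & Confidence level\\
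\hline
$B\to\eta_cK,\ J/\psi K$, naive factorization~\cite{HTV} & 0.04 & one sigma\\
$B\to D^*\mu\nu$~\cite{LHCbSL} & 0.034 & 95\%\\
$B\to\chi_{c0}K$, central input & 0.014 & 95\%\\
$B\to\chi_{c0}K$, theoretical errors added linearly & 0.022 & 95\%\\
\hline\hline
\end{tabular}
\caption{Limits on $|{\rm Im}\,\kappa^{\rm R}_{cb}|$ for ${\rm Im}\,\kappa^{\rm R}_{cs}=0$.}
\label{summary}
\end{table}

The selection rule, the short-distance coefficient, and Eq.~(\ref{exact}) do not depend on a hadronic model. The numerical limit also relies on a sum rule for $F_\chi$ and on our estimates of $\Delta_\chi$ and of the reference phase. Other choices can be inserted directly into Eq.~(\ref{master}). The limit stays below the semileptonic one as long as $r_\chi-r_*>5$. To violate this condition, the two-gluon term would have to exceed four times the entire observed amplitude and interfere destructively, even with the other errors at their unfavorable values.

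Equation~(\ref{result}) also applies to ${\rm Im}\,\kappa^{\rm R}_{cs}$ alone. In that case it is weaker than the estimate of $2\times10^{-3}$ from loop-induced dipole operators~\cite{HTV}, but it is independent of their uncertain matrix elements. If the dipole estimate is accepted, a nonzero ${\rm Im}\,\kappa^{\rm R}_{cs}$ relaxes our limit on ${\rm Im}\,\kappa^{\rm R}_{cb}$ by only that amount. We do not improve the limits on the real parts or on the left-handed couplings.

Finally, the data in Table~\ref{data} come from only 3\,fb$^{-1}$, and the error on $\Delta\phi$ is mostly statistical. Larger samples will tighten the limit directly. A lattice calculation of $F_\chi$ would remove the main parametric error, and a precise time-dependent study of $B\to\eta_cK_S$ would separate the two couplings.

\appendix

\section{Singlet coefficient at next-to-leading order\label{nlo}}

We use $d=4-2\epsilon$ with an anticommuting $\gamma_5$. In the basis $O_{0,8}$ we take $\sigma^{\mu\nu}P_{\rm R}\otimes\sigma_{\mu\nu}P_{\rm L}$, which vanishes in four dimensions, as the evanescent structure, with no order-$\epsilon$ admixture of the scalar operators. The one-loop counterterms then respect Eq.~(\ref{furry}).

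For the matching, we project the charm pair on a $C$-even color singlet, set the quark masses and external momenta to zero, and regulate the infrared with a gluon mass $m_g$. In the full theory, the corrections to the two conserved currents cancel the wave-function factors. The four $W$-gluon boxes are ultraviolet finite. Relative to the tree amplitude, each equals $C_Fa_{\rm s}\ln(m_W^2/m_g^2)$ times a Dirac factor. This factor is $4$ when the gluon joins $b$ to $s$ or the two charm legs, and $-1$ for each of the other two boxes. The total is $6C_Fa_{\rm s}\ln(m_W^2/m_g^2)$.

In the effective theory only the two densities are corrected. With $L=\ln(\mu^2/m_g^2)$, each receives $C_Fa_{\rm s}(4L+2)$ from the vertex and $-C_Fa_{\rm s}(L-\frac12)$ from the wave functions. Equating the two theories gives
\begin{equation}
Nc_0(\mu)=1+C_Fa_{\rm s}\left(6\ln\frac{m_W^2}{\mu^2}-5\right),
\end{equation}
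which is Eq.~(\ref{match}) at $\mu=m_W$.

The two-loop evolution is known in the basis $Q_{1,2}$~\cite{BMU}. In that scheme, $\gamma^\mu\gamma^\nu\gamma^\rho P_{\rm L}\otimes\gamma_\mu\gamma_\nu\gamma_\rho P_{\rm R}$ reduces to $4+4\epsilon$ times the tree structure. With the order reversed in one factor, it reduces to $16-16\epsilon$ times that structure. The two bases can differ only through order-$\epsilon$ terms multiplying the ultraviolet poles, which are $a_{\rm s}/(4\epsilon)$ times color and Dirac factors.

The two factorizable diagrams have the Dirac factor $16-16\epsilon$ in both bases and cause no shift. For a singlet charm pair, the other four have color factor zero for $Q_1$ and $C_F/N$ for $Q_2$. They cancel in the scalar basis, whereas for $Q_2$ they sum to
\begin{equation}
\frac{1}{4\epsilon}\bigl[2(4-8\epsilon)-2(4+4\epsilon)\bigr]=-6.
\end{equation}
This is the constant found for light mesons in Ref.~\cite{BBNS}. Therefore
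\begin{equation}\label{shift}
c_0=u-k\,a_{\rm s}C_2,\qquad u=C_1+\frac{C_2}{N},\qquad k=3\left(1-\frac1{N^2}\right).
\end{equation}

The coefficients obey $dC_i/d\ln\mu=\sum_j\bigl(a_{\rm s}\gamma^{(0)}_{ji}+a_{\rm s}^2\gamma^{(1)}_{ji}\bigr)C_j$. For $f$ flavors~\cite{BMU},
\begin{equation}
\gamma^{(0)}_{11}=-12C_F,\qquad\gamma^{(0)}_{12}=0,\qquad\gamma^{(0)}_{21}=-6,\qquad\gamma^{(0)}_{22}=\frac6N,
\end{equation}
\begin{equation}
\begin{split}
\gamma^{(1)}_{11}&=-\frac{203N^2}{6}+\frac{479}{6}+\frac{15}{2N^2}+\frac{10Nf}{3}-\frac{22f}{3N},\qquad
\gamma^{(1)}_{12}=-\frac{71N}{2}-\frac{18}{N}+4f,\\
\gamma^{(1)}_{21}&=-\frac{100N}{3}+\frac3N+\frac{22f}{3},\qquad
\gamma^{(1)}_{22}=\frac{137}{6}+\frac{15}{2N^2}-\frac{22f}{3N}.
\end{split}
\end{equation}
It follows that $du/d\ln\mu=-12C_Fa_{\rm s}u+a_{\rm s}^2(X\,u+Y\,C_2)$, where
\begin{equation}
\begin{split}
X&=\gamma^{(1)}_{11}+\frac{\gamma^{(1)}_{12}}{N}=-\frac{203N^2}{6}+\frac{133}{3}-\frac{21}{2N^2}+\frac{20}{3}C_Ff,\\
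Y&=\gamma^{(1)}_{21}+\frac{\gamma^{(1)}_{22}-X}{N}=\frac N2-\frac{37}{2N}+\frac{18}{N^3}+4f\left(1-\frac1{N^2}\right).
\end{split}
\end{equation}
We also need
\begin{equation}
\frac{da_{\rm s}}{d\ln\mu}=-2\beta_0a_{\rm s}^2,\qquad
\frac{d\ln m}{d\ln\mu}=-6C_Fa_{\rm s}-\gamma_m^{(1)}a_{\rm s}^2,
\end{equation}
with $\beta_0=(11N-2f)/3$ and $\gamma_m^{(1)}=C_F(3C_F+97N/3-10f/3)$.

We now differentiate $c_0/(m_bm_c)$ using Eq.~(\ref{shift}). The terms of order $a_{\rm s}$ cancel. At order $a_{\rm s}^2$, the coefficients of $c_0$ and $c_8$ are, respectively,
\begin{equation}
\begin{split}
X+2\gamma_m^{(1)}&=\frac{18C_F}{N},\\
Y+k\left(2\beta_0-\frac6N-12C_F\right)&=\frac{9(N^2-1)(N^2-4)}{2N^3}.
\end{split}
\end{equation}
This establishes Eq.~(\ref{rge}).

For $N=3$ and $f=5$, we insert the leading-order solutions $\rho=\frac13$, $c_8=\eta^{3/23}$, and $m(m_W)/m(\mu)=\eta^{12/23}$ on the right-hand side, obtaining
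\begin{equation}
\frac{d\rho}{da_{\rm s}}=-\frac3{46}\left(\frac83+\frac{20}{3}\,\eta^{27/23}\right).
\end{equation}
Integrating from Eq.~(\ref{match}) yields Eq.~(\ref{rho}).

\section{Matrix elements and parameters\label{me}}

The scalar form factor is defined by
\begin{equation}
\langle K|\bar sb|B\rangle=\frac{m_B^2-m_K^2}{m_b-m_s}\,f_0(q^2).
\end{equation}
Based on lattice results~\cite{ff}, we adopt $f_0(m_{\chi_{c0}}^2)=0.47\pm0.02$ and $f_0(m_{\eta_c}^2)=0.43\pm0.02$. The lattice value $f_{\eta_c}=398$\,MeV~\cite{Hatton} gives $F_\eta=f_{\eta_c}m_{\eta_c}^2/2=1.77\,{\rm GeV}^3$.

We obtain $F_\chi$ from a standard moment sum rule~\cite{RRY}. With $m=m_c(m_c)$ and $z=q^2/4m^2$, the perturbative scalar correlator is, up to subtractions,
\begin{equation}
i\int d^4x\,e^{iqx}\langle0|T\,\bar cc(x)\,\bar cc(0)|0\rangle=\frac{3q^2}{16\pi^2}\sum_{n\ge1}D_nz^n,
\end{equation}
where $D_n=D_n^{(0)}+(\alpha_{\rm s}/\pi)D_n^{(1)}+(\alpha_{\rm s}/\pi)^2D_n^{(2)}$. The coefficients in Table~\ref{mom} are those of Ref.~\cite{MMM}, with the color factors included, three light flavors, and the small annihilation terms omitted. The gluon condensate adds~\cite{RRY,Broadhurst}
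\begin{equation}
\frac{\langle\alpha_{\rm s}G^2/\pi\rangle}{4m^2}\sum_{j\ge0}g_jz^j,\qquad
g_j=-\frac{3j+4}{12}\,\frac{(j+1)!\,\Gamma(5/2)}{\Gamma(j+5/2)}.
\end{equation}

We represent the spectrum by the $\chi_{c0}$ pole and the lowest-order continuum above $s_0$. Writing $S=|\langle\chi_{c0}|\bar cc|0\rangle|$ at $\mu=m$ and $\xi=m_{\chi_{c0}}^2/4m^2$, we have $S^2=T_n+W_n-I_n$, with
\begin{equation}
\begin{split}
T_n&=\frac{3m_{\chi_{c0}}^4}{16\pi^2}\,D_n\,\xi^n,\qquad
W_n=\langle\alpha_{\rm s}G^2/\pi\rangle\,g_{n+1}\,\xi^{n+2},\\
I_n&=\frac{3m_{\chi_{c0}}^4}{8\pi^2}\,\xi^n\int_0^{4m^2/s_0}dx\,x^{n-1}(1-x)^{3/2}.
\end{split}
\end{equation}
We take $m=(1.275\pm0.010)$\,GeV, $\alpha_{\rm s}(m)/\pi=0.123$, $\sqrt{s_0}=3.8$\,GeV, and $\langle\alpha_{\rm s}G^2/\pi\rangle=(0.006\pm0.012)\,{\rm GeV}^4$~\cite{KSS}.

\begin{table}[h]
\centering\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|ccc|ccc|c|}
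\hline\hline
$n$ & $D_n^{(0)}$ & $D_n^{(1)}$ & $D_n^{(2)}$ & $T_n$ & $W_n$ & $I_n$ & $S^2$\\
\hline
2 & 0.2286 & 0.4259 & $-0.733$ & 2.24 & $-0.04$ & 0.99 & 1.21\\
3 & 0.1016 & 0.1536 & $-0.140$ & 1.76 & $-0.08$ & 0.49 & 1.19\\
4 & 0.0554 & 0.0328 & $-0.146$ & 1.53 & $-0.16$ & 0.28 & 1.09\\
\hline\hline
\end{tabular}
\caption{Moments of the scalar charm correlator. The last four columns are in GeV$^4$.}
\label{mom}
\end{table}

The three moments agree to about 10\%, and we use their average. At $n=3$ the errors on $S^2$, in GeV$^4$, are 0.16 from the condensate, 0.15 from an assigned 30\% uncertainty in the continuum, 0.08 from $m$, and 0.03 from the last perturbative term. Hence
\begin{equation}
S^2=(1.16\pm0.24)\,{\rm GeV}^4,\qquad F_\chi=mS=(1.37\pm0.14)\,{\rm GeV}^3.
\end{equation}
As a check, the nonrelativistic formula $F_\chi^2=27m_{\chi_{c0}}|R_P'(0)|^2/\pi$ with $|R_P'(0)|^2=0.075\,{\rm GeV}^5$~\cite{EQ} gives $F_\chi=1.48\,{\rm GeV}^3$.

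The remaining short-distance inputs are
\begin{equation}
\begin{gathered}
\alpha_{\rm s}(m_W)=0.120,\qquad\alpha_{\rm s}(m_b)=0.225,\qquad|\lambda_c|=0.041,\\
m_b(m_W)=2.89\,{\rm GeV},\qquad m_c(m_W)=0.631\,{\rm GeV},\qquad m_s/m_b=0.019.
\end{gathered}
\end{equation}
We assign 3\% to $|\lambda_c|$, 2\% to the product of the masses, and 2\% to $\rho$. From Ref.~\cite{pdg} we take the meson masses, $\tau_B=1.638$\,ps, and
\begin{equation}
{\cal B}(B^+\to\chi_{c0}K^+)=(1.51\pm0.15)\times10^{-4},\qquad
{\cal B}(B^+\to\eta_cK^+)=(1.10\pm0.07)\times10^{-3}.
\end{equation}
The kaon momenta are 1.478 and 1.751\,GeV, so that the numerator of Eq.~(\ref{rdef}) divided by $8\pi m_B^2$ is $0.0225$ for $\chi_{c0}$ and $0.0374$ for $\eta_c$. The errors in Eq.~(\ref{rnum}) combine these uncertainties in quadrature. The limit in Eq.~(\ref{result}) scales approximately as $\sqrt{\cal B}/F_\chi$.

\begin{thebibliography}{99}

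\bibitem{HTV} X.G.~He, J.~Tandean, and G.~Valencia, arXiv:0904.2301 [hep-ph].

\bibitem{Alioli} S.~Alioli, V.~Cirigliano, W.~Dekens, J.~de Vries, and E.~Mereghetti, JHEP {\bf 05}, 086 (2017) [arXiv:1703.04751].

\bibitem{Bordone} M.~Bordone, O.~Heald, and A.~J\"uttner, arXiv:2606.23410.

\bibitem{LHCbSL} R.~Aaij {\it et al.} [LHCb Collaboration], arXiv:2612.24771, Table 2; arXiv:2612.24794.

\bibitem{Song} Z.~Song, C.~Meng, Y.J.~Gao, and K.T.~Chao, Phys.\ Rev.\ D {\bf 69}, 054009 (2004) [arXiv:hep-ph/0309105].

\bibitem{BV} M.~Beneke and L.~Vernazza, Nucl.\ Phys.\ B {\bf 811}, 155 (2009) [arXiv:0810.3575].

\bibitem{LHCbCP} R.~Aaij {\it et al.} [LHCb Collaboration], arXiv:2608.12614, Tables 2 and 3.

\bibitem{LHCbAA} R.~Aaij {\it et al.} [LHCb Collaboration], arXiv:2608.12612.

\bibitem{DH} M.~Diehl and G.~Hiller, JHEP {\bf 06}, 067 (2001) [arXiv:hep-ph/0105194].

\bibitem{AH} D.~Atwood and G.~Hiller, arXiv:hep-ph/0307251.

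\bibitem{FM} R.~Fleischer and T.~Mannel, Phys.\ Lett.\ B {\bf 506}, 311 (2001) [arXiv:hep-ph/0101276].

\bibitem{Jager} S.~J\"ager, M.~Kirk, A.~Lenz, and K.~Leslie, JHEP {\bf 03}, 122 (2020) [arXiv:1910.12924].

\bibitem{BBNS} M.~Beneke, G.~Buchalla, M.~Neubert, and C.T.~Sachrajda, Nucl.\ Phys.\ B {\bf 606}, 245 (2001) [arXiv:hep-ph/0104110].

\bibitem{BMU} A.J.~Buras, M.~Misiak, and J.~Urban, Nucl.\ Phys.\ B {\bf 586}, 397 (2000) [arXiv:hep-ph/0005183].

\bibitem{BN} M.~Beneke and M.~Neubert, Nucl.\ Phys.\ B {\bf 675}, 333 (2003) [arXiv:hep-ph/0308039].

\bibitem{PS} A.~Paul and D.M.~Straub, JHEP {\bf 04}, 027 (2017) [arXiv:1608.02556].

\bibitem{ff} J.A.~Bailey {\it et al.}, Phys.\ Rev.\ D {\bf 93}, 025026 (2016) [arXiv:1509.06235]; W.G.~Parrott, C.~Bouchard, and C.T.H.~Davies, Phys.\ Rev.\ D {\bf 107}, 014510 (2023) [arXiv:2207.12468].

\bibitem{Hatton} D.~Hatton {\it et al.} [HPQCD Collaboration], Phys.\ Rev.\ D {\bf 102}, 054511 (2020) [arXiv:2005.01845].

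\bibitem{RRY} L.J.~Reinders, H.~Rubinstein, and S.~Yazaki, Phys.\ Rept.\ {\bf 127}, 1 (1985).

\bibitem{MMM} A.~Maier, P.~Maierh\"ofer, and P.~Marquard, Nucl.\ Phys.\ B {\bf 797}, 218 (2008) [arXiv:0711.2636].

\bibitem{Broadhurst} D.J.~Broadhurst {\it et al.}, Phys.\ Lett.\ B {\bf 329}, 103 (1994) [arXiv:hep-ph/9403274].

\bibitem{KSS} J.H.~K\"uhn, M.~Steinhauser, and C.~Sturm, Nucl.\ Phys.\ B {\bf 778}, 192 (2007) [arXiv:hep-ph/0702103].

\bibitem{EQ} E.J.~Eichten and C.~Quigg, Phys.\ Rev.\ D {\bf 52}, 1726 (1995) [arXiv:hep-ph/9503356].

\bibitem{pdg} S.~Navas {\it et al.} [Particle Data Group], Phys.\ Rev.\ D {\bf 110}, 030001 (2024).

\end{thebibliography}
\end{document}
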